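\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cN{\mathcal{N}}
\def\<{\langle} \def\>{\rangle}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Dimensions of quadratic division algebras]{Quadratic division algebras whose dimension is not a power of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of a quadratic division algebra need not be a power of two: a flexible example of dimension ten over the rational numbers is given by an explicit multiplication table.

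Over rational function fields, examples are constructed in infinitely many further dimensions. It is also shown that, in characteristic different from two, the dimension of a finite-dimensional quadratic division algebra is either one or even, and never six. Thus ten is the smallest dimension in which a counterexample exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from two. A unital, not necessarily associative $F$-algebra is \emph{quadratic} if each of its elements satisfies a quadratic equation over $F$. An algebra is \emph{flexible} if it satisfies the identity $(xy)x=x(yx)$. A non-zero algebra of finite dimension is a \emph{division algebra} if it has no zero divisors. The best known quadratic division algebras are the following.
\begin{enumerate}
\item \emph{Composition algebras:} the field $F$, its quadratic extensions, and the quaternion and octonion division algebras over $F$. Their dimensions are $1$, $2$, $4$ and $8$.
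\item \emph{Cayley--Dickson algebras:} over suitable fields, repeated doubling gives flexible quadratic division algebras of dimension $2^r$ for every $r$ (Brown \cite{brown} 1967).
\end{enumerate}

The general theory begins with Osborn \cite{osborn}, who in 1962 described quadratic division algebras in terms of a bilinear form and an anticommutative product. His results were revised and extended by Dieterich \cite{dieterich}. For later work, which includes characteristic two and uses the name \emph{conic} algebras, see \cite{gp,petersson}.

Over $\R$, the dimension of any division algebra is a power of two (Hopf \cite{hopf} 1940), and indeed at most eight (Bott and Milnor \cite{bm}, Kervaire \cite{kervaire} 1958). Over $\Q$, field extensions provide division algebras of every dimension, but they are quadratic only in degree one and two. One is led to ask whether the dimension of a \emph{quadratic} division algebra is a power of two over every field. To the best of our knowledge, this question has been open since Osborn's work, and no example of any other finite dimension has been known. The answer is negative.

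\begin{thm}\label{ten}
Let $A$ be the $\Q$-algebra with basis $1,e_1,\dots,e_9$, in which $1$ is the identity element, $e_i^2=-1$ for all $i$, and
$$e_ie_j=-e_je_i=c\,e_k,\qquad e_je_k=-e_ke_j=c\,e_i,\qquad e_ke_i=-e_ie_k=c\,e_j$$
for each column of the table
$$\begin{array}{c|cccccccccccc}
ijk&123&456&789&147&258&369&159&168&249&267&348&357\\ \hline
c&2&14&98&7&14&28&14&14&14&14&14&14
\end{array}$$
Then $A$ is a flexible quadratic division algebra of dimension ten.
\end{thm}

The twelve triples are the lines of the affine plane of order three, which here plays the part that the Fano plane plays for the octonions.

Over larger fields there are many more dimensions. Let $\cN$ be the smallest set of integers that contains $3$, and that contains $mn$ and $m(n-1)+1$ whenever it contains $m$ and $n$.

\begin{thm}\label{higher}
For every $n\in\cN$ and every field $k$ of characteristic not two, there is a flexible quadratic division algebra of dimension $n+1$ over some rational function field $k(t_1,\dots,t_r)$.
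\end{thm}

These dimensions are $4,8,10,16,20,22,26,28,32,40,44,46,50,52,\dots$. They include all numbers $3^a7^b+1$ with $a+b>0$, so the quotients of consecutive terms tend to one.

In the opposite direction, we prove a restriction for a somewhat wider class of algebras. Following Darp\"o and Rochdi \cite{dr}, we call a non-zero idempotent $e\in A$ \emph{omnipresent} if $\spann\{e,x\}$ is a commutative subalgebra for every $x\in A$. The identity element of a quadratic algebra is omnipresent.

\begin{thm}\label{restr}
Let $A$ be a division algebra with an omnipresent idempotent, over a field of characteristic not two. Then $\dim A$ is one or even, and $\dim A\ne6$.
\end{thm}

Hence the example in Theorem~\ref{ten} is as small as possible. We do not determine the full set of dimensions that occur; the first undecided value is twelve.

Our approach has a parallel in the classification of the four-dimensional power-commutative real division algebras in \cite{dr}. There, an algebra is viewed as a union of planes through an omnipresent idempotent, and is made quadratic by an isotopy. The division property then splits into two conditions. A positive definite form controls the products within each plane. A dissident map, written as the vector product followed by a positive definite operator, controls the products between different planes. (This description of quadratic algebras comes from \cite{osborn,dieterich}.)

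We replace the vector product by an alternating trilinear form $\theta$ that is \emph{non-singular}, meaning that
$$\theta(x,y,\cdot)\ne0\quad\text{whenever $x$ and $y$ are linearly independent.}$$
No compatibility is required between $\theta$ and the definite form. The two conditions can therefore be verified at \emph{different places} of the ground field. In Theorem~\ref{ten}, these are the prime $7$ and the real place. Over quasi-algebraically closed fields, non-singular forms do not exist in dimension greater than three (Draisma and Shaw \cite{ds}).

Section~\ref{sec:lemmata} collects some elementary facts. Theorem~\ref{ten} is proved in Section~\ref{sec:ten}, where we also decide which finitely generated fields admit a ten-dimensional example. Section~\ref{sec:higher} gives the recursive construction behind Theorem~\ref{higher}, and Section~\ref{sec:restr} contains the proof of Theorem~\ref{restr}.

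From now on, fields have characteristic different from two, and vector spaces and algebras have finite dimension. A \emph{trivector} is an alternating trilinear form. A \emph{rational extension} of a field is a finitely generated, purely transcendental extension. Left multiplication by $x$ is denoted by $\lt_x$. Every quadratic algebra decomposes as $A=F1\oplus\Im A$, where $\Im A$ is a subspace with $u^2\in F1$ for all $u\in\Im A$ \cite{osborn}. For $x=\alpha1+u$ with $u\in\Im A$, we write $x^*=\alpha1-u$. The \emph{norm} $x\mapsto xx^*\in F1$ is a quadratic form, and it is anisotropic if $A$ is a division algebra.

\section{Lemmata}\label{sec:lemmata}

The first lemma is proved over $\R$ in \cite[Section~3]{dr}, by an argument that applies to any field.

\begin{lma}\label{isotope}
If $e$ is an omnipresent idempotent in a division algebra $A$, then the product $x\circ y=(\lt_e^{-1}x)(\lt_e^{-1}y)$ makes $A$ a quadratic division algebra.
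\end{lma}

\begin{proof}
The new product has no zero divisors. Since $e$ is an idempotent commuting with all of $A$, it is an identity element for $\circ$. Each subalgebra $\spann\{e,x\}$ is invariant under $\lt_e$, hence under $\lt_e^{-1}$. Thus it contains $x\circ x$.
\end{proof}

Next we give the case of Osborn's criterion \cite{osborn} that will be needed.

\begin{lma}\label{construction}
Let $\theta$ be a non-singular trivector on $V$. Let $\<\,,\>$ be any symmetric bilinear form on $V$ such that the form $\alpha^2+\<u,u\>$ on $F\times V$ is anisotropic. Define $\eta:V\times V\to V$ by $\<\eta(u,v),w\>=\theta(u,v,w)$. Then
\begin{equation}\label{product}
(\alpha,u)(\beta,v)=\bigl(\alpha\beta-\<u,v\>,\ \alpha v+\beta u+\eta(u,v)\bigr)
\end{equation}
makes $F\times V$ a flexible quadratic division algebra.
\end{lma}

\begin{proof}
The form $\<\,,\>$ is anisotropic, so $\eta$ is well defined. It is alternating, and $\eta(u,v)$ is orthogonal to $u$ and $v$. For $x=(\alpha,u)$ we have $x^2=2\alpha x-(\alpha^2+\<u,u\>)1$, so the algebra is quadratic. It suffices to check flexibility for $u,v\in V$, and there
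$$(uv)u=-\<u,v\>u+\eta(\eta(u,v),u)=-\<u,v\>u+\eta(u,\eta(v,u))=u(vu).$$

Suppose that the product (\ref{product}) is zero. Then $\eta(u,v)$ both belongs to and is orthogonal to $\spann\{u,v\}$. By anisotropy, $\eta(u,v)=0$. As $\theta$ is non-singular, $u$ and $v$ lie in a common line $Fw$. Both factors then belong to the subalgebra $F\times Fw$, which is a field because $-\<w,w\>$ is not a square. Hence one of them is zero.
\end{proof}

Let $\cO$ be a valuation ring with field of fractions $F$, and let a bar denote reduction modulo its maximal ideal. Any non-zero vector $x$ in a plane $P\subset F^n$ can be scaled so that it lies in $\cO^n$ and has some coordinate equal to $1$. Choose a non-zero $y\in P$ in which this coordinate vanishes, and scale it in the same way. Then $\bar x$ and $\bar y$ are linearly independent. We call such a pair a \emph{reduced basis} of $P$.

\begin{lma}\label{lift}
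If a trivector on $\cO^n$ has non-singular reduction, then it is non-singular on $F^n$. In particular, non-singular trivectors remain non-singular under rational extensions.
\end{lma}

\begin{proof}
Whether $\theta(x,y,\cdot)$ vanishes depends only on the plane spanned by $x$ and $y$. If it vanishes for a reduced basis, then $\bar\theta(\bar x,\bar y,\cdot)=0$, which is impossible. For the second assertion, adjoin one variable $t$ at a time and use the $t$-adic valuation.
\end{proof}

The last lemma is the source of our restrictions on the dimension.

\begin{lma}\label{symplectic}
Let $A$ be a quadratic division algebra, and $\lambda$ a non-zero linear form on $A$ with $\lambda(1)=0$. Then $\omega_\lambda(x,y)=\lambda(xy^*)$ is a non-degenerate alternating form on $A$.
\end{lma}

\begin{proof}
The form is alternating since $xx^*\in F1$. If $x\ne0$, the map $y\mapsto xy^*$ is onto $A$, so $\omega_\lambda(x,\cdot)\ne0$.
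\end{proof}

\section{Algebras of dimension ten}\label{sec:ten}

By Lemma~\ref{construction}, our task is to find a non-singular trivector in dimension nine. We use a weighted valuation, as in the classical construction of anisotropic $p$-adic cubic forms in nine variables \cite{mordell}.

Let $F$ be a field with a discrete valuation $v$, valuation ring $\cO$ and residue field $k$, and let $p\in\cO$ satisfy $v(p)=1$. Assume that $k$ has a field extension $k'$ of degree three. Identify $k'$ with $k^3$, and fix a non-zero linear form $\tau:k'\to k$. Choose a trilinear form $T$ on $\cO^3$ with reduction
$$\bar T(a,b,c)=\tau(abc),$$
and let $\delta$ be a unit multiple of the determinant on $\cO^3$.

Write the elements of $V=F^3\oplus F^3\oplus F^3$ as $x=(x_0,x_1,x_2)$. Define a trivector on $V$ by
\begin{equation}\label{theta}
\theta(x,y,z)=\sum_{i=0}^2p^i\,\delta(x_i,y_i,z_i)+p\sum\pm T(a_0,b_1,c_2).
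\end{equation}
The second sum runs over the six permutations $(a,b,c)$ of $(x,y,z)$, each taken with its sign.

\begin{prop}\label{nine}
The trivector {\rm(\ref{theta})} is non-singular.
\end{prop}

\begin{proof}
For $u\in F^3$, let $v(u)$ be the least value of a coordinate of $u$. For $x\in V$, set
$$\nu_i(x)=v(x_i)+\frac i3\qquad\text{and}\qquad\nu(x)=\min_i\nu_i(x).$$
If $x\ne0$, the minimum is attained at exactly one index, which we call the \emph{type} of $x$.

The right-hand side of (\ref{theta}) has nine terms, one for each pair $(i,j)\in\{0,1,2\}^2$. Let $l\in\{0,1,2\}$ be determined by $i+j+l\equiv0\pmod 3$. The term belonging to $(i,j)$ is $p^{(i+j+l)/3}$ times a trilinear form in $x_i,y_j,z_l$ with coefficients in $\cO$. Its value is therefore at least
\begin{equation}\label{bound}
\nu_i(x)+\nu_j(y)+\nu_l(z).
\end{equation}

Let $x,y\in V$ be linearly independent. There is a linear form on $V$ that equals $1$ on all vectors $y-\lambda x$, $\lambda\in F$. Hence the numbers $\nu(y-\lambda x)\in\frac13\Z$ are bounded above. Subtracting a multiple of $x$ from $y$, we may assume that
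\begin{equation}\label{maximal}
\nu(y-\lambda x)\le\nu(y)\quad\text{for all }\lambda\in F.
\end{equation}
From now on, let $i$ and $j$ be the types of $x$ and $y$, and let $l$ be as above. Scale $x$ and $y$ so that $v(x_i)=v(y_j)=0$. This preserves (\ref{maximal}).

If $i\ne j$, then $\bar x_i\bar y_j\ne0$ in the field $k'$, so $\bar T(\bar x_i,\bar y_j,\cdot)\ne0$. Note that $\bar T$ is symmetric, so the order of its arguments does not matter.

If $i=j$, then $\bar x_i$ and $\bar y_i$ are linearly independent. For otherwise $v(y_i-\lambda x_i)>0$ for some $\lambda\in\cO$, and then $\nu(y-\lambda x)>i/3=\nu(y)$, contrary to (\ref{maximal}). Thus $\bar\delta(\bar x_i,\bar y_i,\cdot)\ne0$.

In both cases we can choose $z\in V$, with $z_l\in\cO^3$ and the other two components zero, such that the term belonging to $(i,j)$ has value exactly $(i+j+l)/3$. By (\ref{bound}) and the uniqueness of the types, each of the other eight terms has larger value. Hence $\theta(x,y,z)\ne0$.
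\end{proof}

\begin{proof}[Proof of Theorem~\ref{ten}]
Take $F=\Q$ with the $7$-adic valuation, and $p=7$. The cubes modulo $7$ are $0$ and $\pm1$, so $X^3-2$ is irreducible modulo $7$. Identify $\cO^3$ with $\cO[\alpha]$, where $\alpha^3=2$, by means of the basis $1,\alpha,\alpha^2$. Let $T(a,b,c)$ be the coefficient of $1$ in $abc$, and let $\delta=2\det$. By Proposition~\ref{nine}, the resulting trivector $\theta$ is non-singular.

For $i,r\in\{0,1,2\}$, let $e_{3i+r+1}$ be the vector $\alpha^r$ in the summand of $V$ with index $i$. Up to permutation of the arguments, the non-zero values of $\theta$ on this basis are
$$\theta(e_{3i+1},e_{3i+2},e_{3i+3})=2\cdot7^i\qquad\text{and}\qquad
\theta(e_{1+r},e_{4+s},e_{7+t})=7\cdot2^{(r+s+t)/3},$$
where $r,s,t\in\{0,1,2\}$ and $3$ divides $r+s+t$. These are the twelve entries of the table. Now apply Lemma~\ref{construction} to the form for which $e_1,\dots,e_9$ is an orthonormal basis.
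\end{proof}

For finitely generated fields, the existence of an anisotropic norm is the only obstruction in dimension ten.

\begin{cor}
A finitely generated field $F$ admits a quadratic division algebra of dimension ten if and only if it admits an anisotropic quadratic form of dimension ten. For a number field, this holds if and only if it has a real embedding.
\end{cor}

\begin{proof}
The norm of such an algebra is anisotropic. Conversely, an anisotropic form of dimension ten can be scaled so that it represents $1$, and it then has the shape required in Lemma~\ref{construction}. Its existence implies that $F$ is infinite.

An infinite, finitely generated field has a discrete valuation with finitely generated residue field $k$. The field $k$ has an extension of degree three. This is clear if $k$ is finite, and otherwise it follows from Eisenstein's criterion, applied to a discrete valuation of $k$. Thus Proposition~\ref{nine} applies. The last assertion follows from the Hasse--Minkowski theorem.
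\end{proof}

\begin{rmk}
The algebra in Theorem~\ref{ten} acquires zero divisors over two extensions of coprime degrees. Over $\Q(\sqrt{-1})$ its norm is isotropic. Over $\Q(\sqrt[3]2)$ the norm stays anisotropic, but $X^3-2$ factors and $\theta$ becomes singular. Over the complex numbers, trivectors supported on the twelve lines of the affine plane are well known from the classification by Vinberg and \`Elashvili \cite{ve}. What matters here is the arithmetic of the coefficients.
\end{rmk}

\section{Algebras of higher dimension}\label{sec:higher}

The construction in this section is a linear analogue of Moore's product of Steiner triple systems \cite{moore}. If $K/F$ is a finite extension, a non-singular trivector on $K^m$ induces a trivector over $F$ that is singular precisely on the planes contained in a $K$-line. We perturb it by a trivector that is non-singular on all $K$-lines at once. The next lemma supplies the perturbation.

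\begin{lma}\label{filling}
Let $K/F$ be a finite field extension, and $w\in\{0,1\}$. Suppose that the $F$-space $F^w\oplus K$ carries a non-singular trivector $\psi$. Set $F_1=F(t_1,\dots,t_m)$ and $K_1=K(t_1,\dots,t_m)$. Then the $F_1$-space $F_1^w\oplus K_1^m$ carries a trivector $\Psi$ whose restriction to $F_1^w\oplus K_1y$ is non-singular for every non-zero $y\in K_1^m$.
\end{lma}

\begin{proof}
Extend $\psi$ to $F_1^w\oplus K_1$. Let $\psi_i$ be its pull-back along the projection $(r,y)\mapsto(r,y_i)$, and set
$$\Psi=t_1\psi_1+\dots+t_m\psi_m.$$
Order $\Z^m$ lexicographically, and let $\epsilon_1,\dots,\epsilon_m$ be its standard basis. Let $v$ be the valuation of $K_1$ that is trivial on $K$ and satisfies $v(t_i)=\epsilon_i$. Its restriction to $F_1$ has residue field $F$. Fix a basis of $K$ over $F$. For $a\in K_1$, the least value of a coordinate of $a$ in this basis is $v(a)$.

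Given $y\ne0$, choose $i$ such that $\epsilon_i+2v(y_i)$ is minimal. Multiplying $y$ by an element of $K_1$, we may assume that $y_i=1$. We claim that, for all $j\ne i$ with $y_j\ne0$,
\begin{equation}\label{dominant}
\epsilon_j-\epsilon_i+2v(y_j)>0\qquad\text{and}\qquad\epsilon_j-\epsilon_i+3v(y_j)>0.
\end{equation}
The first vector is non-negative by the choice of $i$, and non-zero because its $j$th entry is odd. All entries of $\epsilon_j-\epsilon_i$ are $0$ or $\pm1$, so corresponding entries of the two vectors have the same sign. This proves (\ref{dominant}).

Identify $F_1^w\oplus K_1$ with $F_1^w\oplus K_1y$ by $(r,a)\mapsto(r,ay)$. Then $\psi_i$ restricts to $\psi$, and $\psi_j$ restricts to the pull-back of $\psi$ along $(r,a)\mapsto(r,ay_j)$. Since $w\le1$, any three distinct basis vectors of $F^w\oplus K$ include two or three from $K$. By (\ref{dominant}), all coefficients of the restriction of $(t_j/t_i)\psi_j$ therefore have positive value when $j\ne i$. So the restriction of $t_i^{-1}\Psi$ reduces to $\psi$, and Lemma~\ref{lift} applies.
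\end{proof}

\begin{prop}\label{recursion}
If non-singular trivectors of dimensions $m\ge3$ and $n\ge3$ exist over a field $F_0$, then non-singular trivectors of dimensions $mn$ and $m(n-1)+1$ exist over rational extensions of $F_0$.
\end{prop}

\begin{proof}
Let $\theta$ and $\psi$ be the given trivectors, of dimension $m$ and $n$ respectively, and let $w\in\{0,1\}$. Set $K=F_0(s)$ and $F=F_0(s^{n-w})$, where $s$ is a variable. Then $[K:F]=n-w$. By Lemma~\ref{lift}, we may regard $\psi$ as a non-singular trivector on the $n$-dimensional $F$-space $F^w\oplus K$. Let $F_1$, $K_1$ and $\Psi$ be as in Lemma~\ref{filling}.

The field $K_1$ is a rational extension of $F_0$, so $\theta$ extends to a non-singular $K_1$-trilinear form on $K_1^m$. Fix a non-zero $F_1$-linear form $\tau:K_1\to F_1$. For $x\in F_1^w\oplus K_1^m$, write $x'$ for its component in $K_1^m$. Adjoin one more variable $t$, extend all these maps by linearity, and define
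$$\Theta(x,y,z)=\tau\bigl(\theta(x',y',z')\bigr)+t\,\Psi(x,y,z).$$
This is a trivector of dimension $w+m(n-w)$ over $F_1(t)$. We show that it is non-singular.

Suppose that $\Theta(x,y,\cdot)=0$, where $x,y$ is a basis of a plane $P$. As $w\le1$, the plane $P$ meets $K_1(t)^m$ non-trivially. We may thus assume that $x=x'$, and that $x,y$ is a reduced basis for the $t$-adic valuation.

Reduction modulo $t$ shows that $\tau$ vanishes on the image of the $K_1$-linear form $\theta(\bar x,\bar y',\cdot)$. This form is therefore zero. Consequently $\bar y'\in K_1\bar x$, and both $\bar x$ and $\bar y$ lie in the subspace
$$H=F_1^w\oplus K_1\bar x.$$

Now let $z=(r,ax)$, with $r\in F_1^w$ and $a\in K_1$. Then $\theta(x',y',z')=a\,\theta(x,y',x)=0$, so $\Theta(x,y,z)=0$ gives $\Psi(x,y,z)=0$. Reducing this equation, we find that $\Psi(\bar x,\bar y,\cdot)$ vanishes on $H$. Since $\bar x$ and $\bar y$ are linearly independent, this contradicts Lemma~\ref{filling}.
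\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
The determinant is a non-singular trivector on $k^3$. By Lemma~\ref{lift}, two non-singular trivectors over rational extensions of $k$ may be taken to be defined over the same one. Hence Proposition~\ref{recursion} gives, for each $n\in\cN$, a non-singular trivector of dimension $n$ over a rational extension $F$ of $k$.

This trivector remains non-singular over $F(s_1,\dots,s_n)$. Over that field the form $\alpha^2+s_1u_1^2+\dots+s_nu_n^2$ is anisotropic, because its non-zero terms have distinct values under the lexicographic valuation. Lemma~\ref{construction} now gives the result.
\end{proof}

\section{Proof of Theorem~\ref{restr}}\label{sec:restr}

By Lemma~\ref{isotope}, we may assume that $A$ is quadratic. If $\dim A>1$, then $A$ carries a non-degenerate alternating form by Lemma~\ref{symplectic}, so $\dim A$ is even. It remains to exclude dimension six.

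For this we need a fact about cubic forms. In degree two it is classical. In degree four it is a case of the conjecture of Cassels and Swinnerton-Dyer that was left open by Coray \cite{coray}. We recall proofs of that case being announced in 2026, by Koll\'ar and by Alexeev and Schreieder, but have not been able to consult them. We claim no priority for the lemma or for the idea of its proof, and include a complete argument.

\begin{lma}\label{cubic}
Let $C$ be a cubic form on a vector space $U$ over an infinite field $F$. If $C$ has a non-trivial zero over an extension of degree two or four, then it has one over $F$.
\end{lma}

\begin{proof}
The zero defines a point of projective space, whose field of definition is separable of degree $d\in\{1,2,4\}$ over $F$. We may assume that $d>1$. Represent the point by a vector $u_1$ defined over this field, and let $u_1,\dots,u_d$ be its conjugates over a separable closure $F_s$. Their span is defined over $F$, so we may assume that it is all of $U\otimes F_s$.

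Suppose that $\dim U=2$. Then $C$ is divisible by a binary form of degree $d$ over $F$. So either $C=0$, or $d=2$ and $C$ has a linear factor over $F$. In the remaining cases $d=4$.

Suppose that $\dim U=3$. The Galois group permutes the four triples of points transitively, so no three of the points are collinear. The quadratic forms vanishing at the points are spanned by two coprime forms $Q_1,Q_2$ over $F$. The cubic forms vanishing there make up a space of dimension six. Hence $C=\ell_1Q_1+\ell_2Q_2$ with linear forms $\ell_1,\ell_2$ over $F$, and these have a non-trivial common zero.

Finally, suppose that $\dim U=4$. Let $x_1,\dots,x_4$ be the coordinates in the basis $u_1,\dots,u_4$. Write the elements of $\bigwedge^2U$ as $a=\sum_{i<j}a_{ij}\,u_i\wedge u_j$, and set $a_{ji}=-a_{ij}$. For a form $G$ vanishing at all $u_i$, define
$$D(G,a)=\sum_i\Bigl(\sum_{j\ne i}a_{ij}\frac{\partial G}{\partial x_j}(u_i)\Bigr)u_i.$$
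This bilinear map commutes with the Galois action, so it is defined over $F$. Call $a$ \emph{general} if $a_{ij}\ne0$ for all $i\ne j$, and the numbers $b_{ij}=1/a_{ij}$ satisfy
\begin{equation}\label{general}
b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}\ne0.
\end{equation}
The proof now has two steps.

\smallskip
1. \emph{If $D(C,a)=0$ for some general $a$ defined over $F$, then $C$ has a non-trivial zero over $F$.}

Consider the quadratic forms $Q=\sum_{i<j}q_{ij}x_ix_j$ with $D(Q,a)=0$. With $q_{ji}=q_{ij}$, the conditions read $\sum_{j\ne i}a_{ij}q_{ij}=0$ for $i=1,\dots,4$. These four equations have sum zero, and any three of them are independent. So the solutions form a space of dimension three, with a basis $Q_1,Q_2,Q_3$ over $F$. For distinct $i,j,k$, this space contains over $F_s$ the form
\begin{equation}\label{triangle}
b_{ij}x_ix_j+b_{jk}x_jx_k+b_{ki}x_kx_i.
\end{equation}

Let $x$ be a common zero of $Q_1,Q_2,Q_3$ over an algebraic closure. By (\ref{triangle}), there are scalars $s_i$ such that $b_{ij}x_ix_j=s_i-s_j$ for all $i\ne j$. The identity
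$$(s_1-s_2)(s_3-s_4)-(s_1-s_3)(s_2-s_4)+(s_1-s_4)(s_2-s_3)=0,$$
together with (\ref{general}), gives $x_1x_2x_3x_4=0$. If $x_k=0$, then (\ref{triangle}) shows that $x_ix_j=0$ for all $i\ne j$. Thus $x$ is a multiple of some $u_i$.

Having only finitely many common zeros in projective $3$-space, the forms $Q_1,Q_2,Q_3$ are a regular sequence. In particular, they satisfy no non-trivial relation with linear coefficients. The cubic forms $\ell_1Q_1+\ell_2Q_2+\ell_3Q_3$, with $\ell_i$ linear, therefore make up a space of dimension $12$.

Each of these forms $G$ vanishes at all $u_i$ and satisfies $D(G,a)=0$. These eight conditions on a cubic form are independent, since $G(u_i)$ is the coefficient of $x_i^3$ and $(\partial G/\partial x_j)(u_i)$ is the coefficient of $x_i^2x_j$. They define a space of dimension $20-8=12$, which contains $C$. Hence $C=\ell_1Q_1+\ell_2Q_2+\ell_3Q_3$ for some linear forms $\ell_i$ over $F$. Three linear forms on $U$ have a non-trivial common zero, and it is a zero of $C$.

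\smallskip
2. \emph{Reduction to the first step.}

Since $F$ is infinite, we can fix a general $a$ defined over $F$. Consider the space of cubic forms $C_0$ that vanish at all $u_i$ and satisfy $D(C_0,a)=0$. Over $F_s$ it contains
$$\sum_{i\in\Z/4\Z}x_i^2\,(b_{i,i+1}x_{i+1}-b_{i,i+2}x_{i+2}).$$
For this form the map $D(C_0,\cdot)$ is surjective, as it sends $u_i\wedge u_{i+1}$ to $b_{i,i+1}u_i$. Surjectivity is a Zariski open condition, so it also holds for some $C_0$ in the space that is defined over $F$.

Set $C_t=C_0+tC$, a cubic form over $F(t)$. The map $D(C_t,\cdot)$ has maximal rank at $t=0$. By Cramer's rule, its kernel contains an element $a(t)$ that is regular at $t=0$ and satisfies $a(0)=a$. This element is general. The first step, applied over $F(t)$, gives a non-trivial zero $x(t)$ of $C_t$.

Clearing denominators, we may assume that $x(t)$ is a polynomial, of degree $r$ and with leading coefficient $y\in U$. The coefficient of $t^{3r+1}$ in $C_t(x(t))$ is $C(y)$. Hence $C(y)=0$.
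\end{proof}

Suppose now that $A$ is a quadratic division algebra of dimension six over $F$. Its norm is anisotropic, so $F$ is infinite. Let $U$ be the space of linear forms on $A$ that vanish at $1$. After a choice of basis in $A$, the Pfaffian
$$C(\lambda)=\Pf(\omega_\lambda)$$
is a cubic form on $U$. By Lemma~\ref{symplectic}, it has no non-trivial zero over $F$.

Choose $u\in A$ outside $F1$. The plane $B=\spann\{1,u\}$ is a subalgebra, so $\lt_u$ induces an endomorphism of the four-dimensional space $A/B$. Its characteristic polynomial has an irreducible factor of degree one, two or four. Let $L=F(\mu)$, where $\mu$ is a root of this factor.

The transposed endomorphism has an eigenvector over $L$ with eigenvalue $\mu$. This is a non-zero $\lambda\in U\otimes L$ such that
$$\lambda\bigl((u-\mu1)y\bigr)=0\qquad\text{for all }y\in A\otimes L.$$
The non-zero vector $u-\mu1$ thus lies in the radical of $\omega_\lambda$, and $C(\lambda)=0$. Either $L=F$ or Lemma~\ref{cubic} applies, so $C$ has a non-trivial zero over $F$. This contradiction shows that $\dim A\ne6$, and Theorem~\ref{restr} is proved.

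\end{document}
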